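# Fundamental limits of estimation with a spin glass prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a signal drawn from the Gibbs measure of an Ising mixed $p$-spin model and observed through a memoryless channel and spiked Gaussian tensors. The usual analysis replaces the prior by a planted model, which is legitimate only above the glass transition. We compute the limit of the mutual information at every temperature and external field, odd interactions included. The limit is a minimum over a single scalar, however many times the prior breaks replica symmetry. The Parisi solution enters only through the top of its support and the law of the associated local field. We also obtain the minimum mean square error, the limit of the posterior overlap and the distribution of the posterior marginals. In particular, when the prior breaks replica symmetry, the optimal error jumps at zero signal-to-noise ratio.

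## 1 Introduction

Let $X\in\{-1,1\}^n$ be a sample from the Gibbs measure of a mean-field spin glass with known couplings. Suppose that it is observed in Gaussian noise $N$, for instance as
$$Y=\sqrt{\lambda}\,X+N\qquad\text{or}\qquad Y=\sqrt{\lambda/n}\,XX^{\intercal}+N. \tag{1}$$
We ask how much information $Y$ carries about $X$, and how accurately $X$ can be estimated, as $n\to\infty$.

For signals with independent coordinates, the answer is a replica-symmetric formula. It was proved for matrices in [10, 4, 23] and for general finite-rank tensors in [6]. For structured priors, the matrix problem in (1) can be reduced under suitable hypotheses to the denoising problem [1], whose mutual information must then be found by other means.

Spin glass priors matter because denoising them is the basic step of sampling by diffusion or stochastic localization [13, 17]. The analyses in [13, 17], and the recent samplers that reach the critical temperature of the Sherrington–Kirkpatrick (SK) model [11, 22], replace the couplings by couplings planted around $X$. This replacement fails below the static transition.

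Little is known in that phase. Dell'Abate and Budzynski [8] recently studied a planted spin glass on random regular graphs with a glassy prior. Their cavity computation suggests that the posterior breaks replica symmetry when the observations are weak, and they leave the optimal performance in this region unresolved. For another glassy landscape, the replica computation of [16] combines a broken prior with a replica-symmetric posterior. The closest rigorous work is by Dembo and Subag [9]. They describe low-temperature Gibbs samples of spherical models with finitely many levels of symmetry breaking and compute their Franz–Parisi potential. To our knowledge, no formula for the mutual information or the optimal error was known for an Ising spin glass prior with broken replica symmetry.

We solve this problem for fully connected models, with no assumption on the structure of the Parisi measure. We do not treat the sparse model of [8], and we make no algorithmic claims.

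Section 2 states the results. Section 3 reduces the first two theorems to a formula for a free energy, which is proved in Section 4. Section 5 deals with the posterior marginals.

## 2 Main results

### 2.1 Estimation of a spin glass sample

Write $\Sigma_n=\{-1,1\}^n$ and $R(x,x')=\frac1n\sum_i x_ix_i'$ for $x,x'\in\mathbb R^n$. Fix $h\in\mathbb R$ and a nonzero polynomial $\xi(r)=\sum_{p\ge2}\beta_p^2r^p$. Let $g=(g^{(p)})$ be tensors with independent standard Gaussian entries, and set
$$H(x)=\sum_p\beta_p\,n^{-\frac{p-1}2}\,g^{(p)}\!\cdot x^{\otimes p},\qquad G(\sigma)=\frac1Z\exp\Big(H(\sigma)+h\sum_i\sigma_i\Big),\quad\sigma\in\Sigma_n. \tag{2}$$
Thus $\mathbb E H(x)H(x')=n\xi(R(x,x'))$. Given $g$, the signal $X$ has law $G$.

The statistician knows $g$ and receives conditionally independent observations $Y=(U,T)$ of two kinds:

- outputs $U_i\sim P_{\rm out}(\cdot|X_i)$ of an arbitrary channel with standard Borel output space;
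- tensors $T^{(p)}=\sqrt{\lambda_p}\,n^{-\frac{p-1}2}X^{\otimes p}+N^{(p)}$ for $p\geq1$, where the $N^{(p)}$ are standard Gaussian and finitely many $\lambda_p\geq0$ are nonzero.

Either kind may be absent. Put $\zeta(r)=\sum_{p\ge1}\lambda_pr^p$ and $\kappa=\xi+\zeta$. For a polynomial $f$, define
$$D_f(r,q)=f(r)-f(q)-f'(q)(r-q),\qquad\theta_f(q)=qf'(q)-f(q).$$

We recall the Parisi formula. For a probability measure $\mu$ on $[0,1]$ with distribution function $\gamma$, let $\Phi$ solve
$$\partial_r\Phi+\tfrac12\xi''(r)\big(\partial_{xx}\Phi+\gamma(r)(\partial_x\Phi)^2\big)=0,\qquad\Phi(1,x)=\log2\cosh x. \tag{3}$$
By [18, 33, 31],
$$F:=\lim_{n\to\infty}\frac1n\mathbb E\log Z=\min_\mu\Big\{\Phi(0,h)-\frac12\int_0^1r\xi''(r)\gamma(r)\,dr\Big\}. \tag{4}$$
The minimizer is unique [2]. From now on $\mu,\gamma,\Phi$ refer to it, and $q_*$ is the largest point of its support. With $W$ a Brownian motion, let
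$$dB_r=\xi''(r)\gamma(r)\,\partial_x\Phi(r,B_r)\,dr+\sqrt{\xi''(r)}\,dW_r,\qquad B_0=h,\qquad B_*:=B_{q_*}.$$

Consider now a single spin $S\in\{-1,1\}$ and two conditionally independent observations of it:
$$\mathbb P(S=a\,|\,B_*)=\frac{e^{aB_*}}{2\cosh B_*},\qquad U_0\sim P_{\rm out}(\cdot|S),\qquad T_0=\sqrt\tau\,S+N. \tag{5}$$
Set $\mathsf i(\tau)=I(S;U_0,T_0\,|\,B_*)$ and $M_\tau=\mathbb E[S\,|\,B_*,U_0,T_0]$. For $q\in[q_*,1]$, define $\tau(q)=\kappa'(q)-\xi'(q_*)$ and
$$\mathcal I(q)=\mathsf i(\tau(q))+\tfrac12D_\kappa(1,q)-\tfrac12D_\xi(1,q_*). \tag{6}$$

**Theorem 1.** *For all $\xi$, $h$, $\zeta$ and $P_{\rm out}$,*
$$\lim_{n\to\infty}\frac1nI(X;Y\,|\,g)=\min_{q\in[q_*,1]}\mathcal I(q).$$

Let $\langle\cdot\rangle$ denote the average over a posterior sample $x$, and let
$$\mathrm{MMSE}^{(p)}_n=n^{-p}\,\mathbb E\big\|X^{\otimes p}-\langle x^{\otimes p}\rangle\big\|^2 .$$

**Theorem 2.** *Suppose that $\lambda_p>0$ and that $\mathcal I$ has a unique minimizer $\bar q$ on $[q_*,1]$. Then*
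$$\mathrm{MMSE}^{(p)}_n\to1-\bar q^{\,p}\qquad\text{and}\qquad\mathbb E\big\langle(R(x,X)^p-\bar q^{\,p})^2\big\rangle\to0 .$$
*When the other parameters are fixed, the minimizer is unique for all but countably many $\lambda_p>0$.*

**Theorem 3.** *Under the assumptions of Theorem 2 with $p$ odd, every Lipschitz function $\varphi$ satisfies*
$$\frac1n\sum_{i=1}^n\varphi(\langle x_i\rangle)\to\mathbb E\varphi(M_{\tau(\bar q)})\quad\text{in probability.}$$
*In particular, the minimal expected fraction of misclassified coordinates tends to $\frac12(1-\mathbb E|M_{\tau(\bar q)}|)$.*

### 2.2 The effective scalar channel

For generic mixtures, $B_*$ is known to describe the local field inside a pure state [3]. Theorem 1 says that the statistician behaves as if these fields were given for free. The couplings then act as a further Gaussian observation, of strength $\xi'(q)-\xi'(q_*)$. We will see that every minimizer of $\mathcal I$ solves
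$$q=\mathbb E M_{\tau(q)}^2. \tag{7}$$
If $h=0$ and $\mu=\delta_0$, then $B_*=0$ and (6) is the formula obtained by planting.

As a second example, take $\zeta=0$ and let the channel reveal each spin with probability $\epsilon$. This is the random pinning setting of [5, 17]. With $\mathrm{Ent}$ denoting Shannon entropy,
$$\mathsf i(\tau)=\epsilon\,\mathrm{Ent}(S|B_*)+(1-\epsilon)\,I(S;T_0|B_*).$$
Theorem 1 then gives the entropy of a random fraction $\epsilon$ of the spins at any temperature.

### 2.3 A phase transition at zero signal-to-noise ratio

**Corollary 4.** *Suppose that $\mu$ is not a Dirac mass, that $\beta_p\neq0$, and that $T^{(p)}$ is the only observation. If $\lambda_p=0$, then $\mathrm{MMSE}_n^{(p)}\to1-\int r^p\,d\mu$. For every $\lambda_p>0$,*
$$\limsup_{n\to\infty}\mathrm{MMSE}_n^{(p)}\le1-q_*^p<1-\int r^p\,d\mu .$$

*Proof.* When $\beta_p\ne0$, the $p$-th moment of the overlap under the prior converges to $\int r^pd\mu$ [29]. This is the first claim. The second follows from Theorem 2, since $\bar q\ge q_*$ and the error is non-increasing in $\lambda_p$. ∎

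The corollary applies to the SK prior $\xi(r)=\beta^2r^2/2$ with $h=0$ and $\beta>1$ [34], observed through a spiked matrix. This is a fully connected analogue of the model of [8]. Here the squared posterior overlap concentrates for all but countably many positive signal strengths, so there is no interval of weak signals on which it has a nontrivial distribution. Such self-averaging was expected on general grounds [17], and Theorem 2 identifies the limit.

### 2.4 Proof techniques

Let $\mathcal Z$ be the posterior partition function. The law of $Y$ is the law of pure noise tilted by $\mathcal Z$. We therefore estimate the moments of $\mathcal Z$ under pure noise, of order $s$ close to $1$. Differentiating in such an exponent is a device of Franz–Parisi [15] and Monasson [25].

For $s<1$ we use Guerra's interpolation [18], with the observations attached to the last level of a Ruelle cascade. This resembles the enriched models of [27]. It gives the lower bound on $\log\mathcal Z$.

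Exponents $s>1$ cannot be placed in a cascade directly. We first bound $\mathcal Z$ by a Thouless–Anderson–Palmer (TAP) functional at the barycenter of many replicas, following an idea of Subag [32] and Chen, Panchenko and Subag [7]. The same interpolation then applies to the barycenter.

This step requires replicas with nearly equal overlaps, all at least about $q_*$. Weak side information equalizes the overlaps, as in [26, 23]; we use its Gaussian form [14, 12]. The lower bound already proved then forces the common value to be at least $q_*$.

## 3 The replica-symmetric formula

### 3.1 Properties of the Parisi measure

We use two known facts. First, $|\partial_x\Phi|\le1$, the process $\partial_x\Phi(r,B_r)$ is a martingale, and
$$d\Phi(r,B_r)=\tfrac12\xi''\gamma\,(\partial_x\Phi)^2\,dr+\sqrt{\xi''}\,\partial_x\Phi\,dW_r; \tag{8}$$
see [2, 20]. Second, put $\Gamma(r)=\mathbb E(\partial_x\Phi(r,B_r))^2$. Then every point of the support of $\mu$ minimizes
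$$\Lambda(r)=\int_r^1\xi''(t)(\Gamma(t)-t)\,dt$$
over $[0,1]$ [21, Proposition 1.1].

Let $A(q)=\int_0^qr\xi''(r)\gamma(r)\,dr$. We will often use the identities
$$\theta_f'(q)=qf''(q),\qquad f'(q)-\theta_f(q)=f(1)-D_f(1,q). \tag{9}$$
For $q\geq q_*$ we have $\gamma=1$ on $[q,1]$, so that $\Phi(q,x)=\log2\cosh x+\frac12(\xi'(1)-\xi'(q))$. With (4) and (9), this gives
$$\Phi(0,h)-\Phi(q,x)=F+\tfrac12A(q)-\tfrac12D_\xi(1,q)-\log2\cosh x,\qquad q\in[q_*,1]. \tag{10}$$

**Lemma 5.** *We have $q_*<1$, $\mathbb E\tanh^2B_*\ge q_*$, $\frac1n\sum_i\mathbb EX_i\to\mathbb ES$, and*
$$F=\mathbb E\log2\cosh B_*-A(q_*)+\tfrac12D_\xi(1,q_*). \tag{11}$$

*Proof.* Since $\Gamma(1)<1$, the point $1$ does not minimize $\Lambda$, so $q_*<1$. If $q_*>0$, then $\Lambda'(q_*)=0$ gives $\mathbb E\tanh^2B_*=\Gamma(q_*)=q_*$. If $q_*=0$, the inequality is trivial.

By Fubini's theorem,
$$\int_0^{q_*}\xi''\gamma\,(\Gamma-r)\,dr=\int(\Lambda(r)-\Lambda(q_*))\,d\mu(r)=0.$$
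Hence (8) gives $\mathbb E\Phi(q_*,B_*)-\Phi(0,h)=\frac12A(q_*)$, and (11) follows from (10).

Finally, $\frac1n\mathbb E\log Z$ is convex in the external field. By (4), its limit at a field $h'$ is at most $F+\Phi(0,h')-\Phi(0,h)$, with equality at $h'=h$. Its derivative at $h$ therefore converges to $\partial_x\Phi(0,h)=\mathbb E\tanh B_*=\mathbb ES$. ∎

### 3.2 The free energy

Let $P_0$ be the law of pure noise. Under $P_0$, the tensors $T^{(p)}$ are standard Gaussian and the $U_i$ are independent with law $\frac12(P_{\rm out}(\cdot|1)+P_{\rm out}(\cdot|{-1}))$. We write $\mathbb E_0$ for integration against $P_0$ with $g$ fixed. In scalar expressions, $\mathbb E_0$ integrates one such $U$ and one standard Gaussian $N$.

Let $\mathsf p(u|a)$ be the density of $P_{\rm out}(\cdot|a)$ with respect to this reference law, so that $\mathsf p(u|1)+\mathsf p(u|{-1})=2$. For $a\in[-1,1]$ and $x\in[-1,1]^n$, with the convention $0\cdot\infty=0$, set
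$$\ell(u,a)=\tfrac{1+a}2\log\mathsf p(u|1)+\tfrac{1-a}2\log\mathsf p(u|{-1}),\qquad K(x)=\sum_p\sqrt{\lambda_p}\,n^{-\frac{p-1}2}\,T^{(p)}\!\cdot x^{\otimes p},$$
$$V(x)=H(x)+K(x)+\sum_i\big(hx_i+\ell(U_i,x_i)\big),\qquad\mathcal Z=\sum_{\sigma\in\Sigma_n}e^{V(\sigma)}.$$
Under $P_0$, the field $K$ is centered Gaussian with covariance $n\zeta(R)$. The posterior is $G_Y=e^V/\mathcal Z$. Under the true law $\mathbb P$,
$$\frac{d\mathbb P(Y\in\cdot\,|\,g)}{dP_0}=\frac{\mathcal Z}{\mathbb E_0\mathcal Z},\qquad\mathbb E_0\mathcal Z=Ze^{n\zeta(1)/2}. \tag{12}$$

For $q\in[q_*,1]$, take $\tau=\tau(q)$ in (5) and define
$$y_q=B_*+\sqrt\tau\,T_0,\qquad\mathsf z(y,u)=\sum_{a=\pm1}e^{ay}\mathsf p(u|a),\qquad\Theta(q)=A(q)+\theta_\zeta(q),$$
$$\mathcal F(q)=\mathbb E\log\mathsf z(y_q,U_0)-\Theta(q)+\tfrac12D_\kappa(1,q).$$
The posterior law of $S$ is $a\mapsto e^{ay_q}\mathsf p(U_0|a)/\mathsf z(y_q,U_0)$. Note also that $2e^{-|y|}\le\mathsf z(y,u)\le2e^{|y|}$.

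**Theorem 6 (replica-symmetric formula).** *Under $\mathbb P$, $\frac1n\log\mathcal Z\to\max_{[q_*,1]}\mathcal F$ in probability.*

### 3.3 Consequences of the formula

**Lemma 7.** *For $q\in[q_*,1]$,*
$$\mathcal F(q)=F+\zeta(1)+\mathbb E\log\mathsf p(U_0|S)-\mathcal I(q).$$

*Proof.* Writing out the conditional entropies of $S$ given $B_*$ and given $(B_*,U_0,T_0)$ yields
$$\mathbb E\log\mathsf z(y_q,U_0)=\mathbb E\log2\cosh B_*+\tau(q)+\mathbb E\log\mathsf p(U_0|S)-\mathsf i(\tau(q)).$$
Moreover $\Theta(q)=A(q_*)+\theta_\kappa(q)-\theta_\xi(q_*)$. By (9),
$$\tau(q)-\theta_\kappa(q)+\theta_\xi(q_*)=\zeta(1)-D_\kappa(1,q)+D_\xi(1,q_*).$$
Combining these identities with (11) proves the lemma. ∎

*Proof of Theorem 1.* We have $|\log\mathcal Z|\le n(\log2+|h|)+\max_{\Sigma_n}|H+K|$. Under $\mathbb P$, the field $H+K$ is a centered Gaussian field of variance $n\kappa(1)$ plus a term bounded by $n\zeta(1)$. So $\frac1n\log\mathcal Z$ is bounded in $L^2$, and Theorem 6 holds in expectation. By (12) and $\mathbb EK(X)=n\zeta(1)$,
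$$I(X;Y|g)=n\zeta(1)+\sum_i\mathbb E\log\mathsf p(U_i|X_i)-\mathbb E\log\mathcal Z+\mathbb E\log Z .$$
By Lemma 5, the sum divided by $n$ converges to $\mathbb E\log\mathsf p(U_0|S)$. Lemma 7 completes the proof. ∎

*Proof of Theorem 2.* Put $e(q)=\mathbb EM_{\tau(q)}^2$. The I-MMSE relation [19] gives $\mathsf i'(\tau)=\frac12(1-\mathbb EM_\tau^2)$, so
$$\mathcal I'(q)=\tfrac12\kappa''(q)\,(q-e(q)).$$
Here $\kappa''>0$ on $(0,1]$ and $e$ is continuous. Also $e(1)\le1$, and $e(q_*)\ge q_*$ by Lemma 5. Hence every minimizer satisfies (7), including one at an endpoint. At such a point,
$$\partial_{\lambda_p}\mathcal I(q)=\tfrac12pq^{p-1}(1-q)+\tfrac12\big(1-q^p-pq^{p-1}(1-q)\big)=\tfrac12(1-q^p).$$

We now use an envelope argument, as in [23]. By [24], the right and left derivatives of $\min\mathcal I$ in $\lambda_p$ are the smallest and largest values of $\frac12(1-q^p)$ over the minimizers. By [19], $\frac1nI(X;Y|g)$ is concave in $\lambda_p$, with derivative
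$$\tfrac12\mathrm{MMSE}_n^{(p)}=\tfrac12\big(1-\mathbb E\langle R(x,X)^p\rangle\big).$$
So $\min\mathcal I$ is concave in $\lambda_p$, and it is differentiable at $\lambda_p>0$ exactly when the minimizer is unique. This holds outside a countable set, and at such points the derivatives converge. Thus $\mathbb E\langle R(x,X)^p\rangle\to\bar q^{\,p}$.

Next vary $\lambda_{2p}$, which may be zero. The derivative of a concave function is at least its right difference quotients. Letting $n\to\infty$ and then the increment tend to zero gives $\limsup\mathbb E\langle R(x,X)^{2p}\rangle\le\bar q^{\,2p}$. Expanding the square finishes the proof. ∎

## 4 Proof of the replica-symmetric formula (Theorem 6)

### 4.1 An interpolation bound for moments

Fix $0<s<b$. Let $\mathcal A\subset[-1,1]$ be finite, and let $v(u,a)\in[-\infty,\infty)$ be measurable and bounded above. Let $\mathcal M\subset\mathcal A^n$ be a nonempty set on which $R(m,m)=\rho>0$. Define
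$$\mathcal W=\Big(\sum_{m\in\mathcal M}e^{b[H(m)+K(m)+\sum_i(hm_i+v(U_i,m_i))]}\Big)^{1/b},\qquad\mathsf w(y,u)=\Big(\sum_{a\in\mathcal A}e^{b[ay+v(u,a)]}\Big)^{1/b}.$$

**Proposition 8.** *There is a sequence $\varepsilon_n\to0$, depending only on $\xi,h,\zeta,s,b$, with the following property. For each $q\in[q_*,1]$, with probability at least $1-n^{-2}$ over $g$,*
$$\frac1n\log\frac{\mathbb E_0\mathcal W^s}{\mathbb E_0\mathcal Z}\le\log\mathbb E\frac{\mathsf w(y_q,U_0)^s}{\mathsf z(y_q,U_0)}-\frac{s^2-1}2\Theta(q)+\frac{sb}2D_\kappa(\rho,q)-\frac12D_\kappa(1,q)+\varepsilon_n. \tag{13}$$

The proof uses two standard tools.

*Ruelle cascades* [30, Theorem 2.9]. Given $0<\omega_0<\dots<\omega_L<1$, there are random weights $(\pi_\alpha)_{\alpha\in\mathbb N^{L+1}}$ with the following property. Attach independent marks to the non-root vertices of the tree, identically distributed within each level. Let $X_{L+1}$ be a function of the marks along a path, with $\mathbb Ee^{\omega_LX_{L+1}}<\infty$. Put $X_l=\omega_l^{-1}\log\mathbb E_le^{\omega_lX_{l+1}}$, where $\mathbb E_l$ integrates the mark at level $l+1$. Then
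$$\mathbb E\log\sum_\alpha\pi_\alpha e^{X_{L+1}(\alpha)}=X_0.$$

*Talagrand's positivity principle* [28, Theorem 1]. For each $\epsilon>0$ there is a constant $c_\epsilon$ with the following property in every dimension. There is a random field $\chi$ on the unit sphere, which is a mixture of centered Gaussian fields of variance at most $c_\epsilon$. For every probability measure $\nu$ on the sphere, the measure $\nu_\chi\propto e^\chi\nu$ satisfies
$$\mathbb E\,\nu_\chi^{\otimes2}(z^1\cdot z^2\le-\epsilon)\le\epsilon.$$

*Proof of Proposition 8.* Both $\log Z$ and $\log\mathbb E_0\mathcal W^s$ are $O(\sqrt n)$-Lipschitz in $g$, unless the latter is identically $-\infty$. By Gaussian concentration and (12), it suffices to bound $\frac1n\mathbb E\log\mathbb E_0\mathcal W^s-F-\frac12\zeta(1)$ by the right-hand side of (13).

We may assume that $v$ is bounded. Indeed, truncating $v$ from below increases $\mathcal W$, and the right-hand side converges as the truncation is removed. Fix $\epsilon>0$. Constants $C$ below depend only on $\xi,\zeta,s,b$.

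**Step 1: the cascade.** Choose $0=q_0<\dots<q_L=q$ and $0<\gamma_0<\dots<\gamma_{L-1}<1$ such that the step function $\tilde\gamma$, equal to $\gamma_l$ on $[q_l,q_{l+1})$, satisfies $\int_0^q|\gamma-\tilde\gamma|\le\epsilon$. If $q=0$, take $L=0$. Put $\gamma_L=1$ and $\omega_l=s\gamma_l/b$. Set $f_l=\xi$ for $l\le L$, and $f_{L+1}=\kappa$, $q_{L+1}=q$.

Write $\alpha\wedge\alpha'$ for the length of the common prefix of two leaves. Let $z_1,\dots,z_n$ and $\bar z$ be independent centered Gaussian processes on the leaves, built from independent increments along the tree, with
$$\mathbb Ez_i(\alpha)z_i(\alpha')=f_l'(q_l),\qquad\mathbb E\bar z(\alpha)\bar z(\alpha')=\theta_{f_l}(q_l),\qquad l=\alpha\wedge\alpha'.$$
Attach to each leaf an independent sample $(U^\alpha,T^\alpha)\sim P_0$, with associated field $K^\alpha$. Then $H+K^\alpha$ has covariance $nf_{\alpha\wedge\alpha'}(R)$. For $t\in[0,1]$, set
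$$\mathcal H_t(m,\alpha)=\sqrt t\,\big(H(m)+K^\alpha(m)+\sqrt n\,\bar z(\alpha)\big)+\sqrt{1-t}\sum_iz_i(\alpha)m_i+\sum_i\big(hm_i+v(U^\alpha_i,m_i)\big),$$
$$\phi(t)=\frac1n\mathbb E\log\sum_\alpha\sum_{m\in\mathcal M}\pi_\alpha\exp\Big(b\mathcal H_t(m,\alpha)+\chi\big(m/\sqrt{n\rho}\big)\Big).$$

**Step 2: the interpolation.** Gaussian integration by parts gives
$$\phi'(t)=\frac{b^2}2\Big(D_\kappa(\rho,q)-\mathbb E\big\langle D_{f_l}(R(m^1,m^2),q_l)\big\rangle_t\Big),\qquad l=\alpha^1\wedge\alpha^2,$$
where $\langle\cdot\rangle_t$ averages two replicas from the interpolating Gibbs measure.

The polynomials $f_l$ are convex on $[0,1]$. So the term in the bracket is at least $-C\epsilon$ when $R(m^1,m^2)\ge-\epsilon$, and it is always at least $-C$. Apply the positivity principle to the marginal of $m/\sqrt{n\rho}$, conditionally on everything but $\chi$. This gives $\phi'(t)\le\frac{b^2}2D_\kappa(\rho,q)+C\epsilon$.

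By Jensen's inequality, removing $\chi$ changes $\phi$ by at most $c_\epsilon/n$. Without $\chi$, the cascade formula gives
$$\frac sb\phi(1)=\frac1n\mathbb E\log\mathbb E_0\mathcal W^s+\frac{s^2}2\Big(\int_0^qr\xi''\tilde\gamma\,dr+\theta_\zeta(q)\Big).$$
At $t=0$, enlarge $\mathcal M$ to $\mathcal A^n$, so that the sum over $m$ factorizes. The cascade formula then gives $\frac sb\phi(0)\le\Psi(0,h)$. Here $\Psi$ is the Cole–Hopf solution on $[0,q]$ of the equation in (3), with $\tilde\gamma$ in place of $\gamma$ and terminal condition
$$\Psi(q,x)=\log\mathbb E_0\,\mathsf w\big(x+\sqrt{\zeta'(q)}\,N,U\big)^s.$$
Altogether,
$$\frac1n\mathbb E\log\mathbb E_0\mathcal W^s\le\Psi(0,h)-\frac{s^2}2\Theta(q)+\frac{sb}2D_\kappa(\rho,q)+C\Big(\epsilon+\frac{c_\epsilon}n\Big). \tag{14}$$

**Step 3: comparison with the Parisi solution.** The function $\Psi$ is smooth in $x$, with $|\partial_x\Psi|\le s$. Let $\Delta=\Psi-\Phi$. By Itô's formula and (8), the drift of $e^{\Delta(r,B_r)}$ is
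$$\tfrac12\xi''e^\Delta\Big((1-\gamma)(\partial_x\Delta)^2+(\gamma-\tilde\gamma)(\partial_x\Psi)^2\Big)\ge-\tfrac12s^2\xi''|\gamma-\tilde\gamma|\,e^\Delta.$$
Since $\Delta$ has linear growth in $x$ and $B$ has bounded drift, the stochastic integral is a martingale. Hence $\Delta(0,h)\le\log\mathbb Ee^{\Delta(q,B_q)}+C\epsilon$. By (10), this reads
$$\Psi(0,h)\le F+\tfrac12A(q)-\tfrac12D_\xi(1,q)+\log\mathbb E\frac{e^{\Psi(q,B_q)}}{2\cosh B_q}+C\epsilon. \tag{15}$$

On $[q_*,q]$ the drift of $B$ is $\xi''\tanh B$. So, given $B_*$, the law of $B_q$ has density $x\mapsto e^{-d/2}\cosh x/\cosh B_*$ with respect to $\mathcal N(B_*,d)$, where $d=\xi'(q)-\xi'(q_*)$. As $\tau=\tau(q)=d+\zeta'(q)$,
$$\mathbb E\frac{e^{\Psi(q,B_q)}}{2\cosh B_q}=e^{-d/2}\,\mathbb E\frac{\mathbb E_0\,\mathsf w(B_*+\sqrt\tau N,U)^s}{2\cosh B_*}=e^{\zeta'(q)/2}\,\mathbb E\frac{\mathsf w(y_q,U_0)^s}{\mathsf z(y_q,U_0)}.$$
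The last equality holds because, given $B_*$, the pair $(y_q,U_0)$ has density $e^{-\tau/2}\mathsf z/(2\cosh B_*)$ with respect to the pure noise law of $(B_*+\sqrt\tau N,U)$.

Insert this in (15) and (14), and use $\zeta'(q)=\zeta(1)+\theta_\zeta(q)-D_\zeta(1,q)$. We obtain the required bound with error $C(\epsilon+c_\epsilon/n)$. The infimum of this error over $\epsilon$ tends to zero as $n\to\infty$. ∎

Define
$$\mathcal B(s,q)=\log\mathbb E\,\mathsf z(y_q,U_0)^{s-1}-\frac{s^2-1}2\Theta(q)+\frac{s-1}2D_\kappa(1,q).$$
The variables $\log\mathsf z(y_q,U_0)$ have exponential moments bounded uniformly in $q$. So, uniformly in $q\in[q_*,1]$ and $|s-1|\le\frac12$,
$$\mathcal B(s,q)=(s-1)\mathcal F(q)+O\big((s-1)^2\big). \tag{16}$$

### 4.2 The lower bound

**Proposition 9.** *If $q\in[q_*,1]$ and $c<\mathcal F(q)$, then $\mathbb P(\mathcal Z\le e^{cn})\to0$.*

*Proof.* Apply Proposition 8 with $s<b=1$, $\mathcal A=\{-1,1\}$, $\mathcal M=\Sigma_n$ and $v=\ell$. Then $\mathcal W=\mathcal Z$ and $\mathsf w=\mathsf z$. By (12), with probability tending to one over $g$,
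$$\mathbb P(\mathcal Z\le e^{cn}\,|\,g)\le e^{(1-s)cn}\,\frac{\mathbb E_0\mathcal Z^s}{\mathbb E_0\mathcal Z}\le\exp\Big(n\big[(1-s)c+\mathcal B(s,q)+\varepsilon_n\big]\Big).$$
By (16), $(1-s)c+\mathcal B(s,q)<0$ when $s$ is close enough to $1$. ∎

### 4.3 Equalizing the overlaps

For $k\ge2$, put $\delta_k=(1-q_*)/k^2$. Let $\mathcal C_k$ be the set of tuples $\underline\sigma=(\sigma^1,\dots,\sigma^k)\in\Sigma_n^k$ whose overlaps $R(\sigma^j,\sigma^{j'})$, $j\ne j'$, all lie in one interval of length $\delta_k$ contained in $[q_*-\delta_k,\infty)$.

**Proposition 10.** *For all $k\geq2$ and $\eta>0$, $\ \mathbb P\big(G_Y^{\otimes k}(\mathcal C_k)\ge e^{-\eta n}\big)\to1$.*

*Proof.* Let $O_t=tX+\mathbf W_t$, where $\mathbf W$ is an independent Brownian motion in $\mathbb R^n$. Let $m_t,C_t$ be the mean and covariance of $X$ given $(g,O_{[0,t]})$. Let $m_t',C_t'$ be the same quantities given $(g,Y,O_{[0,t]})$.

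The innovation $\tilde{\mathbf W}_t=O_t-\int_0^tm$ is a Brownian motion, and $dm_t=C_t\,d\tilde{\mathbf W}_t$; see [12]. The primed quantities satisfy the analogous equation. Since the means have norm at most $\sqrt n$, the Itô isometry gives
$$\int_0^\infty\mathbb E\|C_t\|_F^2\,dt\le n,\qquad\int_0^\infty\mathbb E\|C_t'\|_F^2\,dt\le n. \tag{17}$$
Fix $t_0>0$.

**Step 1: the side information alone brings the overlap to $q_*$.** Itô's formula gives
$$\log\sum_\sigma G(\sigma)e^{O_{t_0}\cdot\sigma-nt_0/2}=\frac12\int_0^{t_0}|m_t|^2dt+\int_0^{t_0}m_t\cdot d\tilde{\mathbf W}_t. \tag{18}$$
The last term has variance at most $nt_0$. The left-hand side equals $\log(\mathcal Z/Z)-nt_0/2$ in the model with no channel $P_{\rm out}$ and with $\zeta(r)=t_0r$.

In that model, Lemma 7 gives $\mathcal F(q_*)=F+t_0-\mathsf i(t_0)$. The function $\mathsf i$ is concave, so Lemma 5 gives
$$\mathsf i(t_0)\le\tfrac{t_0}2\big(1-\mathbb E\tanh^2B_*\big)\le\tfrac{t_0}2(1-q_*).$$
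By Proposition 9, the left-hand side of (18) is therefore at least $nt_0q_*/2-o_{\mathbb P}(n)$. Hence
$$\frac1{t_0}\int_0^{t_0}|m_t|^2dt\ge nq_*-o_{\mathbb P}(n). \tag{19}$$

**Step 2: adding $Y$ does not lower it.** By (17), there is a deterministic $t_1\in[t_0,2t_0]$ with $\mathbb E\|C'_{t_1}\|_F^2\le n/t_0$. Write $m'=m'_{t_1}$ and $C'=C'_{t_1}$. For $t\le t_0$,
$$|m'|^2\ge|m_t|^2+2m_t\cdot(m'-m_t).$$
The variable $m_t\cdot(m'-m_t)$ is a conditional expectation of $m_t\cdot(X-m_t)$. Its second moment is thus at most $\mathbb E\,m_t^\intercal C_tm_t\le n\,\mathbb E\|C_t\|_F$. By (17) and Jensen's inequality,
$$\frac1{t_0}\int_0^{t_0}\mathbb E|m_t\cdot(m'-m_t)|\,dt\le n^{1/2}(n/t_0)^{1/4}=o(n).$$
Averaging over $t$ and using (19), we find $Q:=|m'|^2/n\ge q_*-o_{\mathbb P}(1)$.

**Step 3: concentration.** Let $\nu$ be the law of $X$ given $(g,Y,O_{[0,t_1]})$. Then
$$\int\big(R(\sigma,\sigma')-Q\big)^2d\nu^{\otimes2}=n^{-2}\big(\|C'\|_F^2+2m'^\intercal C'm'\big),$$
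and the expectation of this quantity tends to zero. So $\nu^{\otimes k}(\mathcal C_k)\ge\frac12$ with probability tending to one.

Finally, $\nu(\sigma)\propto G_Y(\sigma)e^{O_{t_1}\cdot\sigma}$, which implies $\nu\le e^{2\|O_{t_1}\|_1}G_Y$. With probability tending to one, $\|O_{t_1}\|_1\le n(2t_0+\sqrt{2t_0})$. It remains to choose $t_0$ so that $2k(2t_0+\sqrt{2t_0})<\eta$. ∎

### 4.4 A bound by the TAP functional

For $\underline\sigma\in\mathcal C_k$, let $m=m(\underline\sigma)=\frac1k\sum_j\sigma^j$ and $\rho=R(m,m)$. The coordinates of $m$ lie in $\mathcal A_k=\{-1+2j/k:0\le j\le k\}$, and
$$\rho\ge\tfrac1k+\big(1-\tfrac1k\big)(q_*-\delta_k)>q_*. \tag{20}$$
Let $\mathrm{ent}(a)$ be the entropy of a spin with mean $a$, and set
$$\mathrm{TAP}(m)=V(m)+\sum_i\mathrm{ent}(m_i)+\frac n2D_\kappa\big(1,R(m,m)\big).$$

**Lemma 11.** *Let $\eta>0$ and let $k$ be large enough. With $\mathbb P$-probability tending to one, every nonempty $\mathcal C\subset\mathcal C_k$ satisfies*
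$$\mathcal Z\cdot G_Y^{\otimes k}(\mathcal C)^{1/k}\le e^{\eta n}\max_{\underline\sigma\in\mathcal C}e^{\mathrm{TAP}(m(\underline\sigma))}.$$

*Proof.* Let $J(\underline\sigma)=\sum_j(H+K)(\sigma^j)-k(H+K)(m)$. The other terms of $V$ are affine, so $\sum_jV(\sigma^j)=kV(m)+J(\underline\sigma)$. It is therefore enough to show that $\mathbb P(\Xi>e^{k\eta n})\to0$, where
$$\Xi=\sum_{\underline\sigma\in\mathcal C_k}\exp\Big(J(\underline\sigma)-k\sum_i\mathrm{ent}(m_i)-\frac{kn}2D_\kappa(1,\rho)\Big).$$

Let $\mathbb Q$ be the law under which $Y\sim P_0$ is independent of $g$. Under $\mathbb Q$, the variable $J(\underline\sigma)$ is centered Gaussian. The overlaps $R(\sigma^j,\sigma^{j'})$, diagonal included, average to $\rho$, and so do the overlaps $R(\sigma^j,m)$. Therefore
$$\frac1n\mathrm{Var}\,J(\underline\sigma)=\sum_{j,j'}D_\kappa\big(R(\sigma^j,\sigma^{j'}),\rho\big)-2k\sum_jD_\kappa\big(R(\sigma^j,m),\rho\big).$$
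On $\mathcal C_k$ we have $|R(\sigma^j,\sigma^{j'})-\rho|\le3/k$ for $j\ne j'$, and $|R(\sigma^j,m)-\rho|\le k^{-2}$. Also $|D_\kappa(r,\rho)|\le\frac12\kappa''(1)(r-\rho)^2$ for $r\in[-1,1]$. So the right-hand side is at most $kD_\kappa(1,\rho)+6\kappa''(1)$.

There are at most $(k+1)^n$ barycenters, and each comes from at most $\exp(k\sum_i\mathrm{ent}(m_i))$ tuples. Thus $\mathbb E_{\mathbb Q}\Xi\le(k+1)^ne^{3\kappa''(1)n}$.

The density in (12) is a mixture of likelihood ratios, each with second moment at most $2^ne^{n\zeta(1)}$. The Cauchy–Schwarz and Markov inequalities give
$$\mathbb P(\Xi>e^{k\eta n})^2\le\exp\Big(n\big[\log2+\zeta(1)+\log(k+1)+3\kappa''(1)-k\eta\big]\Big).$$
This tends to zero when $k$ is large. ∎

### 4.5 The upper bound

Let $\mathcal M_\rho=\{m\in\mathcal A_k^n:R(m,m)=\rho\}$. Below, $\rho$ ranges over the values in $(q_*,1]$ for which this set is nonempty. There are at most $k^2n$ of them. For a $1$-Lipschitz function $\varphi$ on $[-1,1]$ and $\epsilon\ge0$, set
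$$\mathcal Z^\epsilon_\rho=\max_{m\in\mathcal M_\rho}\exp\Big(\mathrm{TAP}(m)+\epsilon\sum_i\varphi(m_i)\Big).$$
The case $\epsilon>0$ is needed only in Section 5.

**Lemma 12.** *Fix $k$, $\eta>0$, $s\in(1,\frac32]$, $\epsilon\geq0$ and $\varphi$. With probability tending to one over $g$, for all $\rho$,*
$$\frac1n\log\frac{\mathbb E_0(\mathcal Z^0_\rho)^s}{\mathbb E_0\mathcal Z}\le\mathcal B(s,\rho)+\eta,\qquad\frac1n\log\frac{\mathbb E_0\mathcal Z^\epsilon_\rho}{\mathbb E_0\mathcal Z}\le\epsilon\,\mathbb E\varphi(M_{\tau(\rho)})+\epsilon^2+\eta.$$

*Proof.* Use Proposition 8 with $\mathcal A=\mathcal A_k$, $\mathcal M=\mathcal M_\rho$, $q=\rho$ and $v=\ell+\mathrm{ent}+\epsilon\varphi$. Take $b>2$ with $\frac2b\log(k+1)<\eta$. Then $\mathcal Z^\epsilon_\rho\le\mathcal We^{nD_\kappa(1,\rho)/2}$, and the term $D_\kappa(\rho,q)$ vanishes.

Write $M=M_{\tau(\rho)}$ and $\mathsf z=\mathsf z(y_\rho,U_0)$. For $a\in[-1,1]$, the quantity $\log\mathsf z-ay_\rho-\ell(U_0,a)-\mathrm{ent}(a)$ is the relative entropy between spins of means $a$ and $M$. By Pinsker's inequality, it is at least $\frac12(a-M)^2$. Since $\epsilon|a-M|-\frac12(a-M)^2\le\frac12\epsilon^2$, we get
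$$\mathsf w(y_\rho,U_0)\le(k+1)^{1/b}\,\mathsf z\,e^{\epsilon\varphi(M)+\epsilon^2/2}.$$
For the first bound, insert this in (13) with $\epsilon=0$. For the second, insert it with exponent $1$ in place of $s$, and use Hoeffding's lemma: $\log\mathbb Ee^{\epsilon\varphi(M)}\le\epsilon\mathbb E\varphi(M)+\frac12\epsilon^2$. A union bound over $\rho$ completes the proof. ∎

*Proof of Theorem 6.* Proposition 9 gives the lower bound. For the upper bound, let $c>\max\mathcal F$. By (16), we can choose $s\in(1,\frac32]$ and then $\eta>0$ such that
$$\max_{q\in[q_*,1]}\mathcal B(s,q)\le(s-1)c-5\eta.$$
Take $k$ as in Lemma 11. By Proposition 10, Lemma 11 and (20), the event
$$\Omega_n=\Big\{\mathcal Z\le e^{2\eta n}\max_\rho\mathcal Z^0_\rho\Big\}$$
has probability tending to one. By (12) and Lemma 12, with probability tending to one over $g$,
$$\mathbb P\big(\{\mathcal Z\ge e^{cn}\}\cap\Omega_n\,\big|\,g\big)\le e^{-(s-1)cn}\,\frac{\mathbb E_0[\mathcal Z^s1_{\Omega_n}]}{\mathbb E_0\mathcal Z}\le e^{-(s-1)cn+3\eta n}\sum_\rho\frac{\mathbb E_0(\mathcal Z^0_\rho)^s}{\mathbb E_0\mathcal Z}\le k^2n\,e^{-\eta n}.$$
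Hence $\mathbb P(\mathcal Z\ge e^{cn})\to0$. ∎

## 5 The posterior marginals, proof of Theorem 3

We may assume that $\varphi$ is $1$-Lipschitz. Write $\bar\varphi=\mathbb E\varphi(M_{\tau(\bar q)})$ and fix $\delta>0$. Since $\varphi$ can be replaced by $-\varphi$, it suffices to show that the event
$$\mathcal E_n=\Big\{\frac1n\sum_i\varphi(\langle x_i\rangle)\ge\bar\varphi+3\delta\Big\}$$
has vanishing probability.

Put $\epsilon=\delta/2$ and $\eta=\delta^2/16$. Choose $k$ large enough for Lemma 11, with $2/\sqrt k\le\delta$. By continuity, we may also require $\mathbb E\varphi(M_{\tau(\rho)})\le\bar\varphi+\delta$ for all $\rho\in[q_*,1]$ with $|\rho-\bar q|\le2/k$.

Draw $k$ independent posterior samples, and let $m$ be their barycenter. The overlap of two of them has the same law as $R(x,X)$, by Bayes' rule. Since $p$ is odd, Theorem 2 shows that it converges to $\bar q\ge q_*$ in probability. So, with $\mathbb P$-probability tending to one, the tuple belongs to $\mathcal C_k$ and satisfies $|R(m,m)-\bar q|\le2/k$ with posterior probability at least $\frac34$.

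Moreover, $|m-\langle x\rangle|^2/n$ has posterior mean at most $1/k$. Hence $\frac1n\sum_i|m_i-\langle x_i\rangle|\le2/\sqrt k$ with posterior probability at least $\frac34$.

Let $\mathcal C$ be the set of tuples in $\mathcal C_k$ with
$$|R(m,m)-\bar q|\le2/k\qquad\text{and}\qquad\frac1n\sum_i\varphi(m_i)\ge\bar\varphi+2\delta.$$
On $\mathcal E_n$, outside an event of vanishing probability, we have $G_Y^{\otimes k}(\mathcal C)\ge\frac12$. Lemma 11 then gives
$$\mathcal Z\le2\,e^{n[\eta-\epsilon(\bar\varphi+2\delta)]}\max_{|\rho-\bar q|\le2/k}\mathcal Z^\epsilon_\rho.$$
By (12) and Lemma 12, with probability tending to one over $g$, the conditional probability of this last inequality is at most
$$2k^2n\exp\big(n[2\eta-\epsilon\delta+\epsilon^2]\big)=2k^2n\,e^{-\delta^2n/8}.$$
Thus $\mathbb P(\mathcal E_n)\to0$.

Finally, the optimal estimate of $X_i$ is the sign of $\langle x_i\rangle$, and its conditional error probability is $\frac12(1-|\langle x_i\rangle|)$. Taking $\varphi(a)=|a|$ gives the last claim. ∎

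## References

[1] B. Aubin, B. Loureiro, A. Maillard, F. Krzakala, L. Zdeborová. The spiked matrix model with generative priors. *NeurIPS*, 2019.

[2] A. Auffinger, W.-K. Chen. The Parisi formula has a unique minimizer. *Comm. Math. Phys.* 335, 2015.

[3] A. Auffinger, A. Jagannath. On spin distributions for generic $p$-spin models. *J. Stat. Phys.* 174, 2019.

[4] J. Barbier, M. Dia, N. Macris, F. Krzakala, T. Lesieur, L. Zdeborová. Mutual information for symmetric rank-one matrix estimation: a proof of the replica formula. *NIPS*, 2016.

[5] C. Cammarota, G. Biroli. Ideal glass transitions by random pinning. *PNAS* 109, 2012.

[6] H.-B. Chen, J.-C. Mourrat, J. Xia. Statistical inference of finite-rank tensors. *Ann. H. Lebesgue* 5, 2022.

[7] W.-K. Chen, D. Panchenko, E. Subag. The generalized TAP free energy. *Comm. Pure Appl. Math.* 76, 2023.

[8] A. V. Dell'Abate, L. Budzynski. Bayesian inference with structured signal: static replica symmetry breaking on the Nishimori line in the planted spin glass. arXiv:2608.02373.

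[9] A. Dembo, E. Subag. Disordered Gibbs measures and Gaussian conditioning. arXiv:2409.19453.

[10] Y. Deshpande, E. Abbe, A. Montanari. Asymptotic mutual information for the balanced binary stochastic block model. *Inf. Inference* 6, 2017.

[11] H. Du, B. Huang, S. Mohanty, A. Rajaraman. Sampling from the Sherrington–Kirkpatrick model up to criticality. arXiv:2610.17717.

[12] A. El Alaoui, A. Montanari. An information-theoretic view of stochastic localization. *IEEE Trans. Inf. Theory* 68, 2022.

[13] A. El Alaoui, A. Montanari, M. Sellke. Sampling from mean-field Gibbs measures via diffusion processes. arXiv:2310.08912.

[14] R. Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. *Probab. Theory Related Fields* 176, 2020.

[15] S. Franz, G. Parisi. Recipes for metastable states in spin glasses. *J. Physique I* 5, 1995.

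[16] J. Garnier-Brun, G. Biroli, M. Mézard, J.-P. Bouchaud. Generative diffusion in long-range correlated landscapes: speciation cascade and the foam structure of the score. arXiv:2611.02955.

[17] D. Ghio, Y. Dandi, F. Krzakala, L. Zdeborová. Sampling with flows, diffusion and autoregressive neural networks: a spin-glass perspective. arXiv:2308.14085.

[18] F. Guerra. Broken replica symmetry bounds in the mean field spin glass model. *Comm. Math. Phys.* 233, 2003.

[19] D. Guo, S. Shamai, S. Verdú. Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inf. Theory* 51, 2005.

[20] A. Jagannath, I. Tobasco. A dynamic programming approach to the Parisi functional. *Proc. Amer. Math. Soc.* 144, 2016.

[21] A. Jagannath, I. Tobasco. Some properties of the phase diagram for mixed $p$-spin glasses. *Probab. Theory Related Fields* 167, 2017.

[22] H. Lee, J. S. Sandhu, J. Shi. Potential Hessian ascent IV: sampling the Sherrington–Kirkpatrick model at $\beta<1$. arXiv:2609.30590.

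[23] M. Lelarge, L. Miolane. Fundamental limits of symmetric low-rank matrix estimation. *Probab. Theory Related Fields* 173, 2019.

[24] P. Milgrom, I. Segal. Envelope theorems for arbitrary choice sets. *Econometrica* 70, 2002.

[25] R. Monasson. Structural glass transition and the entropy of the metastable states. *Phys. Rev. Lett.* 75, 1995.

[26] A. Montanari. Estimating random variables from random sparse observations. *Eur. Trans. Telecommun.* 19, 2008.

[27] J.-C. Mourrat, D. Panchenko. Extending the Parisi formula along a Hamilton–Jacobi equation. *Electron. J. Probab.* 25, 2020.

[28] D. Panchenko. A note on Talagrand's positivity principle. *Electron. Commun. Probab.* 12, 2007.

[29] D. Panchenko. On differentiability of the Parisi formula. *Electron. Commun. Probab.* 13, 2008.

[30] D. Panchenko. *The Sherrington–Kirkpatrick Model*. Springer, 2013.

[31] D. Panchenko. The Parisi formula for mixed $p$-spin models. *Ann. Probab.* 42, 2014.

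[32] E. Subag. Free energy landscapes in spherical spin glasses. *Duke Math. J.* 173, 2024.

[33] M. Talagrand. The Parisi formula. *Ann. of Math.* 163, 2006.

[34] F. L. Toninelli. About the Almeida–Thouless transition line in the Sherrington–Kirkpatrick mean-field spin glass model. *Europhys. Lett.* 60, 2002.
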